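\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tF}{\widetilde F}

\begin{document}

\begin{center}
{\LARGE\bf One-loop scalar $n$-point integrals in $d$ dimensions:
nested sums and a closed formula for the $\eps$-expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A first order difference equation in an auxiliary exponent is derived for the one-loop scalar $n$-point integral with generic masses and momenta, and is solved for every $n$. The solution is exact in the dimension $d=2\lceil n/2\rceil-2\eps$ and has no boundary term. It is a finite sum of nested hypergeometric series, in which $\eps$ enters essentially through the ratios $(\frac12-\eps)_j/(\frac12)_j$. Outside their domain of convergence the series are replaced by iterated integrals in one variable. From these we obtain a closed formula for all orders of the $\eps$-expansion in terms of Goncharov polylogarithms. Its letters are explicit and are the same at every order. The formula holds in all regions of real kinematics, above and below thresholds, without analytic continuation. Complex masses change only the integration contour. The cases $n=2,\dots,6$ are written out.
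\end{abstract}

\section{Introduction}

Beyond next-to-leading order, one-loop integrals are multiplied by poles in $\eps$, so their finite parts \cite{tHV} are no longer sufficient. In the electroweak theory they depend on many scales and are needed above thresholds, often with complex masses. One would like a single formula that covers any number of legs, can be expanded to any order in $\eps$, and applies directly in the physical region.

Fleischer, Jegerlehner and Tarasov \cite{FJT} solved the recurrence relation in $d$ and expressed the 2-, 3- and 4-point functions through ${}_2F_1$, $F_1$ and $F_S$. Their solution contains boundary terms that depend on the kinematic region. Phan and Riemann \cite{PR} recomputed these terms for $n=3,4$ by a Mellin--Barnes method. For general $n$, the geometrical splitting of Davydychev and Delbourgo \cite{DD,D17}, the recursion of \cite{WK} and the functional reduction of Tarasov \cite{T22} lead to hypergeometric functions of $n-1$ variables. These representations are exact in $d$, but they do not display the $\eps$-expansion.

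A second line of work starts from hyperbolic volumes. Rudenko \cite{Rud} expressed the volume of an orthoscheme through multiple polylogarithms. Ren, Spradlin, Vergu and Volovich \cite{RSVV} deduced a formula for $d=n$ even and Euclidean kinematics. Duhr and Mork \cite{DM} gave an algorithm for any order in $\eps$ when $n\le5$, and discussed its continuation to other regions. From $n=6$ on, their integration meets square roots that cannot be rationalized simultaneously.

The strongest result known to us is that of Mork \cite{Mork}, rederived in \cite{AHR}: for every $n$, every coefficient of the $\eps$-expansion is a combination of multiple polylogarithms. The proof is a recursion in the order. For even $n$, the coefficient of $\eps^k$ is obtained from volumes with up to $n+2k$ vertices by a sequence of singular limits. For the hexagon this was carried out at order $\eps$ in Euclidean kinematics.

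In this paper we give the coefficients in closed form, for all $n$ and all orders at once. The main result is Eq.~(\ref{master}) combined with one of the following:
\begin{itemize}
\item the nested hypergeometric series (\ref{series}), exact in $d$;
\item the integral representation (\ref{mellin}), (\ref{volterra}), exact in $d$ and valid in every region of real kinematics;
\item the all-order expansion (\ref{expansion}), valid in the same regions.
\end{itemize}
No boundary terms, additional legs or limits in auxiliary masses occur. The proof is elementary and does not use the volume formula of \cite{Rud}.

Two ingredients come from earlier work. The splitting in Sect.~2 is that of \cite{DD,T22}. Sums over odd integers whose arguments are products of cross-ratios were introduced, for $\eps=0$, in \cite{Rud}, and they suggested our starting point. The new step is to replace the exponent $\frac12$ of the square roots by a variable $\nu$, and to set up a difference equation in $\nu$ instead of $d$.

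Sect.~2 fixes the notation and introduces $\nu$. In Sect.~3 the difference equation is derived and solved. Sects.~4 to 6 treat the integrals with two to six legs.

\section{Notation and reduction to $n$ variables}

With the conventions of \cite{FJT},
\begin{equation}
I_n^{(d)}=\int\frac{d^dq}{i\pi^{d/2}}\prod_{j=1}^n\frac1{(q-p_j)^2-m_j^2}
=(-1)^n\,\Gamma\!\left(n-\tfrac d2\right)\int_\Delta d\alpha\;h^{d/2-n}.
\end{equation}
Here $\Delta$ is the simplex $\alpha_i\ge0$, $\sum\alpha_i=1$, and
\[
h=\tfrac12\sum_{i,j}Y_{ij}\alpha_i\alpha_j,\qquad Y_{ij}=m_i^2+m_j^2-(p_i-p_j)^2 .
\]
The momenta are real. The causal prescription is included in the masses, so all $m_j^2$, and hence all values of $h$ on $\Delta$, lie in the half-plane $H=\{{\rm Im}\,z<0\}$. We write
\begin{equation}
d=2\lceil n/2\rceil-2\eps,\qquad \ell=\lfloor n/2\rfloor,\qquad n-\tfrac d2=\ell+\eps .
\end{equation}
Except in Sect.~3.4, $\eps$ is an arbitrary complex number.

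For a nonempty set $S$ of lines and any $k\in S$ let
\begin{gather}
\lambda_S=\det(Y_{ij})_{i,j\in S},\qquad
g_S=-2^{|S|}\det\big((p_i-p_k)\cdot(p_j-p_k)\big)_{i,j\in S\setminus k},\nonumber\\
r_S=-\frac{\lambda_S}{g_S},\qquad \kappa_{S,k}=\frac{\partial r_S}{\partial m_k^2}.
\end{gather}
On the plane of the face $\Delta_S$, the polynomial $h$ is stationary at $\alpha_k=\kappa_{S,k}$, and its value there is $r_S$ \cite{FJT}. A common shift of the $m_j^2$ shifts every $r_S$ by the same amount and leaves the $\kappa_{S,k}$ unchanged. We make two assumptions.
\begin{itemize}
\item[(i)] All $g_S\ne0$, and $r_S\ne r_T$ whenever $T\subset S$ and $|S|-|T|$ is odd.
\item[(ii)] All $r_S$ lie in $H$.
\end{itemize}
Condition (i) says that the kinematics is generic. Condition (ii) holds for \emph{all} real masses and momenta, because $m_j^2\to m_j^2-i\delta$ gives $r_S\to r_S-i\delta$. It is removed in Sect.~3.5.

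Let $\phi$ be holomorphic in $H$, let $|S|\ge2$, and put
\[
\psi(y)=\int_0^1d\tau\,\tau^{|S|-2}\phi\big(r_S+\tau^2(y-r_S)\big).
\]
Then $\psi$ is holomorphic in $H$ and $(|S|-1)\psi+2(y-r_S)\psi'=\phi$. Since $h-r_S$ is a quadratic form in $\alpha-\kappa_S$, the vector field $(\alpha-\kappa_S)\psi(h)$ has divergence $\phi(h)$ on $\Delta_S$. Gauss' theorem gives
\[
\int_{\Delta_S}d\alpha\,\phi(h)=\sum_{k\in S}\kappa_{S,k}\int_{\Delta_{S\setminus k}}d\alpha\,\psi(h).
\]
For a permutation $\sigma$ of the lines define
\[
S_k=\{\sigma_1,\dots,\sigma_k\},\qquad \rho_k=r_{S_k},\qquad \kappa_\sigma=\prod_{k=2}^n\kappa_{S_k,\sigma_k}.
\]
Repeated use of the last identity yields the known splitting
\begin{equation}
I_n^{(d)}=(-1)^n\Gamma(\ell+\eps)\sum_\sigma\kappa_\sigma\int_{[0,1]^{n-1}}
y_n^{-\ell-\eps}\prod_{k=2}^n\tau_k^{k-2}d\tau_k ,
\label{split}
\end{equation}
where $y_1=\rho_1$ and $y_k=\rho_k+\tau_k^2(y_{k-1}-\rho_k)$.

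We now introduce $\nu$. Let $K\subset H$ be the convex hull of the $\rho_k$, and let $C\subset H$ encircle $K$ counterclockwise. Put
\[
\langle u\rangle=\frac1{2\pi i}\oint_Cdz\,z^{-\eps}u(z).
\]
For $e\in K$, ${\rm Re}\,\nu>0$ and a function $u$ holomorphic outside $K$ and vanishing at infinity, define
\begin{equation}
R_e(\nu)\,u(z)=\int_0^1ds\,s^{\nu-2}\,u\Big(e+\frac{z-e}{s}\Big).
\end{equation}
The argument of $u$ stays outside $K$ by convexity, so $U=R_e(\nu)u$ is a function of the same type. Integration by parts shows that
\begin{equation}
(\nu-1)U-(z-e)U'=u .
\label{ode}
\end{equation}

A \emph{word} of rank $\ell(w)=\ell$ is a sequence $w=(o_1,e_1,\dots,o_\ell,e_\ell,o_{\ell+1})$ of points of $K$, except that its last letter may be $0$. We put $\chi(w)=1$ if the last letter is $0$, and $\chi(w)=0$ otherwise. To each word we attach
\begin{gather}
N_w=\prod_{j=1}^\ell(e_j-o_{j+1}),\qquad x_w=\prod_{j=1}^\ell\frac{e_j-o_j}{e_j-o_{j+1}},\\
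F(w;\nu)=N_w\Big\langle\frac1{z-o_{\ell+1}}R_{e_\ell}(\nu)\frac1{z-o_\ell}\cdots R_{e_1}(\nu)\frac1{z-o_1}\Big\rangle ,
\label{defF}
\end{gather}
where each operator acts on everything to its right. In rank zero $F=o_1^{-\eps}$, except that $F=0$ for the word $(0)$. The symbol $0^{-\eps}$ below always stands for $0$.

Cauchy's formula gives, for $y\in K$,
\[
\frac{\Gamma(\ell+\eps)}{y^{\ell+\eps}}
=(-1)^\ell\,\Gamma(\eps)\Big\langle\frac{\ell!}{(z-y)^{\ell+1}}\Big\rangle
=(-1)^{\ell-1}\Gamma(1+\eps)\Big\langle\frac{(\ell-1)!}{z(z-y)^{\ell}}\Big\rangle .
\]
We insert the first form into (\ref{split}) for odd $n$ and the second for even $n$. The integrations over $\tau_n,\tau_{n-1},\dots$ are then done in turn with
\begin{align*}
\int_0^1\frac{j!\;\tau^{2j-1}\,d\tau}{[z-o-\tau^2(y-o)]^{j+1}}&=\frac1{2(z-o)}\,\frac{(j-1)!}{(z-y)^j},\\
\int_0^1\frac{\tau^{2j-2}\,d\tau}{[z-e-\tau^2(y-e)]^{j}}&=\frac12\,R_e(\tfrac12)\,\frac1{(z-y)^j}.
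\end{align*}
Both follow by substituting $s=\tau^2$. Let $w_\sigma=(\rho_1,\dots,\rho_n)$ for odd $n$, and $w_\sigma=(\rho_1,\dots,\rho_n,0)$ for even $n$. We obtain
\begin{equation}
\boxed{\;I_n^{(d)}=\frac{(-1)^{\ell+1}}{2^{n-1}}\,\Gamma(\eps+\chi)\sum_\sigma\frac{\kappa_\sigma}{N_{w_\sigma}}\,F\big(w_\sigma;\tfrac12\big)\;}
\label{master}
\end{equation}
with $\chi=1$ for even $n$ and $\chi=0$ for odd $n$.

\section{The difference equation and its solution}

\subsection{Derivation}

Fix a word $w$ of rank $\ell\ge1$. Put $U_0=0$, $P_0=1$, $V_0=1/(z-o_1)$, and for $1\le j\le\ell$
\[
U_j=R_{e_j}(\nu)V_{j-1},\qquad P_j=(e_j-z)U_j,\qquad V_j=\frac{e_j-o_{j+1}}{z-o_{j+1}}\,U_j .
\]
Then $F(w;\nu)=\langle V_\ell\rangle$. Partial fractions and (\ref{ode}) give
\begin{equation}
V_j=U_j+\frac{P_j}{z-o_{j+1}}\quad(j\ge0),\qquad \nu U_j+P_j'=V_{j-1}\quad(j\ge1).
\label{basic}
\end{equation}
Introduce the sums
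\begin{equation}
Q_j=\sum_{a=0}^j\nu^{a-j}P_a,\qquad T_j=\sum_{a=1}^j\nu^{a-j}\frac{P_{a-1}}{z-o_a},
\label{QT}
\end{equation}
with $Q_{-1}=T_0=0$. We claim that
\begin{equation}
\nu U_j+Q_j'=T_j,\qquad V_j=T_{j+1}-Q_j'/\nu .
\label{claim}
\end{equation}
The first relation is trivial for $j=0$. By the first equation of (\ref{basic}), it implies the second relation for the same $j$. By the second equation of (\ref{basic}), that in turn implies the first relation for $j+1$. This proves (\ref{claim}).

Multiply the first relation by $e_j-z$. On the right write $e_j-z=(e_j-o_a)-(z-o_a)$, and use $\nu P_j+Q_{j-1}=\nu Q_j$. The result is
\[
\nu Q_j-(z-e_j)Q_j'=\sum_{a=1}^j\nu^{a-j}(e_j-o_a)\frac{P_{a-1}}{z-o_a}.
\]
This is (\ref{ode}) with $\nu$ replaced by $\nu+1$. The function $Q_j$ is bounded at infinity, whereas the homogeneous solution $(z-e_j)^\nu$ is not. Since $P_{a-1}=Q_{a-1}-Q_{a-2}/\nu$, it follows that
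\begin{equation}
Q_j=\sum_{a=1}^j\nu^{a-j}(e_j-o_a)\,R_{e_j}(\nu+1)\,\frac{Q_{a-1}-Q_{a-2}/\nu}{z-o_a}\qquad(j\ge1).
\label{Qrec}
\end{equation}
The second relation (\ref{claim}) and an integration by parts along $C$ give
\begin{equation}
F(w;\nu)=\langle T_{\ell+1}\rangle-\frac\eps\nu\Big\langle\frac{Q_\ell}{z}\Big\rangle .
\label{key}
\end{equation}

We now insert (\ref{Qrec}) repeatedly into (\ref{key}), until $Q_0=1$ is reached. Only operators $R(\nu+1)$ remain. The terms of $T_{\ell+1}$ are labeled by the subwords
\[
v=(o_{a_1},e_{b_1},\dots,o_{a_l},e_{b_l},o_{a_{l+1}}),\qquad a_i\le b_i,\quad a_i-b_{i-1}\in\{1,2\},\quad b_0=0 .
\]
We call these subwords \emph{admissible}. Each index $i$ with $a_i-b_{i-1}=2$ comes from a term $-Q_{a-2}/\nu$, so the sign of $v$ is
\[
[w:v]=(-1)^{\#\{i\,:\;a_i-b_{i-1}=2\}} .
\]
The powers of $1/\nu$ add up to $\ell-l$, and the factors $e_{b_i}-o_{a_i}$ combine to $x_vN_v$. Hence $v$ contributes
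\[
[w:v]\,\nu^{l-\ell}\,x_vF(v;\nu+1)
\]
to $\langle T_{\ell+1}\rangle$. The two admissible subwords of rank zero together give $\beta_w/\nu^\ell$, where
\begin{equation}
\beta_w=o_1^{-\eps}-o_2^{-\eps}.
\end{equation}
Let $w^0$ be $w$ with its last letter replaced by $0$. Then $\langle Q_\ell/z\rangle$ is the corresponding sum over those admissible subwords of $w^0$ that end in $(e_\ell,0)$.

To state the result we define two kinds of \emph{steps} $w\to v$ between words of positive rank. Each step has a coefficient $c$ and a length $k\ge1$.
\begin{itemize}
\item[A.] $v$ is a proper admissible subword of $w$. Then $c=[w:v]$ and $k=\ell(w)-\ell(v)$.
\item[B.] $v$ is an admissible subword of $w^0$ ending in $(e_\ell,0)$, possibly $w^0$ itself. Then $c=-\eps\,[w^0:v]$ and $k=\ell(w)-\ell(v)+1$.
\end{itemize}
Eq.~(\ref{key}) becomes the difference equation
\begin{equation}
\boxed{\;F(w;\nu)=x_wF(w;\nu+1)+\frac{\beta_w}{\nu^{\ell(w)}}+\sum_{w\to v}\frac{c}{\nu^{k}}\,x_vF(v;\nu+1).\;}
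\label{diff}
\end{equation}

The words reached from $w_\sigma$ have the form $(\rho_{i_1},\rho_{i_2},\dots)$, with increasing indices that are alternately odd and even, and with $0$ appended if their number is even. For $n=2,3,4,5,6$ there are $1,2,5,9,17$ such words. By (i), all their $x_v$ are finite and nonzero.

The system is triangular. The only step from a word to itself is the B-step of a word ending in $0$, which has $c=-\eps$ and $k=1$. We call it a \emph{loop}. Every other step reduces the number of nonzero letters.

A \emph{path} $\pi$ is a sequence of steps $w=v_1\to v_2\to\dots\to v_p$ with $p\ge1$. If the steps have coefficients $c_i$ and lengths $k_i$, we put
\begin{equation}
c(\pi)=c_1\cdots c_{p-1},\qquad k_p=\ell(v_p).
\end{equation}

\subsection{Hypergeometric series}

We first need the behavior of $F$ at large $\nu$. For $c_i\in K$,
\[
R_e(\nu)\prod_{i=1}^j\frac1{z-c_i}=\int_0^1ds\,s^{\nu+j-2}\prod_{i=1}^j\frac1{z-e-s(c_i-e)},
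\]
and the new poles again lie in $K$. Applying this $\ell$ times in (\ref{defF}) gives
\begin{equation}
F(w;\nu)=\int_{[0,1]^\ell}\Psi_w(s)\prod_{j=1}^\ell s_j^{\nu-1}ds_j .
\label{cube}
\end{equation}
The function $\Psi_w$ is independent of $\nu$ and entire in $\eps$. It is holomorphic in a neighborhood of the closed cube, because the poles stay away from $C$. This is where assumption (ii) is essential. In particular $F(w;\nu+j)$ is bounded as $j\to\infty$.

Suppose now that all $|x_v|<1$, and iterate (\ref{diff}). The matrix multiplying $F(\,\cdot\,;\nu+1)$ tends to ${\rm diag}(x_v)$ for large $\nu$. The remainder therefore vanishes geometrically, and the resulting series converges absolutely.

Each shift $\nu+j\to\nu+j+1$ in the iteration either leaves the current word $v$ through a step that is not a loop, or stays at $v$ with the factor $x_v[1-\chi(v)\eps/(\nu+j)]$. Let $j_i$ be the value of $j$ at which $v_i$ is left, and put $j_0=-1$. Then
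\begin{multline}
F(w;\nu)=\frac1{x_w}\sum_{\pi\ \text{without loops}}c(\pi)\,\beta_{v_p}\\
\times\sum_{0\le j_1<\dots<j_p}\ \prod_{i=1}^p\frac{x_{v_i}^{\,j_i-j_{i-1}}}{(\nu+j_i)^{k_i}}
\left[\frac{(\nu-\eps)_{j_i}\,(\nu)_{j_{i-1}+1}}{(\nu)_{j_i}\,(\nu-\eps)_{j_{i-1}+1}}\right]^{\chi(v_i)} .
\label{series}
\end{multline}
The sum over paths is finite, and $p\le n-1$ for $w=w_\sigma$. The series of \cite{FJT} contain ratios such as $(\frac{d-1}2)_j/(\frac d2)_j$, which mix integer and half-integer arguments. At $\nu=\frac12$, Eq.~(\ref{series}) has only half-integer arguments: it is balanced in the sense of \cite{Wei}.

\subsection{Integral representation and absence of boundary terms}

We now drop the condition $|x_v|<1$. In (\ref{cube}) substitute $s_j=t^{\theta_j}$, with $\theta_j\ge0$ and $\sum\theta_j=1$. This gives
\begin{equation}
F(w;\nu)=\int_0^1dt\,t^{\nu-1}f_w(t),\qquad
f_w(t)=(-\ln t)^{\ell-1}\!\int d\theta\,\Psi_w(t^{\theta_1},\dots,t^{\theta_\ell}).
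\label{mellin}
\end{equation}
Thus $f_w$ is holomorphic near every point of $(0,1]$ and grows at most logarithmically as $t\to0$.

The shift $\nu\to\nu+1$ multiplies $f_w$ by $t$. Division by $\nu$ corresponds to the operator $\J f(t)=\int_t^1f(t')\,dt'/t'$. Put $\varphi_w=(1-x_wt)f_w$. By uniqueness of the Mellin transform, (\ref{diff}) is equivalent to
\begin{equation}
\varphi_w(t)=\beta_w\,\J^{\ell(w)-1}1+\sum_{w\to v}c\;\J^{k-1}\!\int_t^1\frac{x_v\,dt'}{1-x_vt'}\,\varphi_v(t').
\label{volterra}
\end{equation}
This system has no free constants. Let $\psi_w$ be its right-hand side without the loop term. It involves only words that precede $w$ in the triangular order, and
\begin{equation}
\varphi_w(t)=\psi_w(t)-\chi(w)\,\eps\int_t^1\frac{x_w\,dt'}{1-x_wt'}\left(\frac{1-x_wt'}{1-x_wt}\right)^{\eps}\psi_w(t').
\label{resum}
\end{equation}
So $F$ is a finite sum of iterated integrals in one variable, for any $d$.

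The boundary terms that would normally accompany a difference equation are absent for a simple reason. A homogeneous solution of (\ref{diff}) corresponds to a singularity of $f_w$ at $t=1/x_w$, and (\ref{mellin}) excludes any singularity on $(0,1]$.

For the same reason the contour needs no special care. If some $x_v$ is real and larger than $1$, the contour may pass $t=1/x_v$ on either side, provided the same contour is used in all terms. For real kinematics, the $x_v$ of the words ending in $0$ acquire their imaginary parts from $\rho_k-i\delta$.

\subsection{The $\eps$-expansion to all orders}

Substitute (\ref{volterra}) into itself repeatedly. Every A-step lowers the rank, and every B-step carries one factor $\eps$. There are therefore finitely many paths with at most $J$ B-steps. The remaining terms are $\eps^{J+1}$ times finitely many iterated integrals of the $\varphi_v$, which are regular at $\eps=0$.

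At $\nu=\frac12$ put $t=u^2$ and $\xi=x^{-1/2}$. The three differential forms that occur are
\[
\frac{t^{-1/2}dt}{1-xt}=-\xi\sum_{\eta=\pm1}\frac{\eta\,du}{u-\eta\xi},\qquad
\frac{x\,dt}{1-xt}=-\sum_{\eta=\pm1}\frac{du}{u-\eta\xi},\qquad
\frac{dt}t=\frac{2\,du}u .
\]
The first appears once, nearest to $u=0$. In terms of Goncharov's polylogarithms \cite{Gon},
\[
G(a_1,\dots,a_k;u)=\int_0^u\frac{du'}{u'-a_1}\,G(a_2,\dots,a_k;u'),
\]
each path therefore contributes a function
\begin{multline}
Z_{k_1\dots k_p}(x_1,\dots,x_p)=(-1)^p\,2^{k_1+\dots+k_p-p}\,\xi_1\\
\times\sum_{\eta_1,\dots,\eta_p=\pm1}\eta_1\;G\big(0^{k_p-1},\eta_p\xi_p,\dots,0^{k_1-1},\eta_1\xi_1;1\big).
\label{Z}
\end{multline}
Here $0^k$ denotes $k$ zeros. The signs chosen for the roots $\xi_i=x_i^{-1/2}$ do not matter. We arrive at
\begin{equation}
\boxed{\;F\big(w;\tfrac12\big)=\sum_{\pi}c(\pi)\,\beta_{v_p}\,Z_{k_1\dots k_p}(x_{v_1},\dots,x_{v_p}).\;}
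\label{expansion}
\end{equation}
The sum runs over all paths starting at $w$, now including loops, and is understood as a power series in $\eps$. For a path with $j$ B-steps, $c(\pi)=\pm\eps^j$, and $Z$ has weight $\ell(w)+j$.

The polylogarithms are integrated along the straight segment $[0,1]$. A letter that lies inside the segment may be given the imaginary part $+i0$ in all terms, as explained in Sect.~3.3. The value $x_v=1$ causes no divergence. A leading letter $1$ in (\ref{Z}) would require $\ell(v_p)=1$ and $x_{v_p}=1$. The first and last letters of $v_p$ are then equal, so $\beta_{v_p}=0$ and the term is absent.

Eqs.~(\ref{master}) and (\ref{expansion}) give every order in $\eps$ for every $n$, with the fixed letters $0$ and $\pm x_v^{-1/2}$. For odd $n$ the pole of $\Gamma(\eps)$ cancels term by term when $n\ge3$: without a B-step no word ending in $0$ is reached, and then $\beta_{v_p}=O(\eps)$.

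Expansions about other even dimensions follow from the recurrence \cite{FJT}
\begin{equation}
(d-n+1)\,I_n^{(d+2)}=-2r_S\,I_n^{(d)}-\sum_{k=1}^n\kappa_{S,k}\,{\bf k^-}I_n^{(d)},
\label{dimrec}
\end{equation}
where $S=\{1,\dots,n\}$ and ${\bf k^-}$ removes line $k$.

\subsection{Complex masses}

With unequal widths some $r_S$ may leave $H$. Shift all $m_j^2$ by a common $\mu$ that runs along a ray from $0$ to infinity inside $H$. The integral $I_n^{(d)}$ is analytic in $\mu$ along the ray, because ${\rm Im}\,h<0$. For large $|\mu|$ condition (ii) holds, so the formulae above apply.

The $\kappa_\sigma$, and the $x_v$ with $\chi(v)=0$, do not depend on $\mu$. For $\chi(v)=1$ the point $1/x_v$ is a nonconstant linear function of $\mu$. Call $\mu$ exceptional if some $r_S+\mu$ vanishes, or if a moving point $1/x_v$ meets $0$, $1$ or another point $1/x_{v'}$ with which it does not coincide identically. There are finitely many such values. We assume that $\mu=0$ is not one of them, and choose a ray that avoids them.

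As $\mu$ runs to $0$, the points $1/x_v$ stay apart from each other and from the end points. The $t$-contour can therefore be deformed continuously so that none of them crosses it. All iterated integrals then remain analytic in $\mu$.

Consequently (\ref{master}), the integral in (\ref{mellin}) with $f_w$ given by (\ref{volterra}), and (\ref{expansion}) hold at $\mu=0$ on the deformed contour. The root $\sqrt t$ is continued along this contour from $t=1$, and the powers $(r_S+\mu)^{-\eps}$ are continued along the ray.

\section{2- and 3-point functions}

For a word $(a,b,c)$ we have $x_{abc}=(b-a)/(b-c)$, and (\ref{diff}) reads
\[
F(abc;\nu)=\frac{a^{-\eps}-c^{-\eps}}{\nu}+x_{abc}F(abc;\nu+1)-\frac\eps\nu\,x_{ab0}F(ab0;\nu+1).
\]
Its solution is
\begin{equation}
f_{abc}(t)=\frac{[\,b+t(a-b)]^{-\eps}-c^{-\eps}}{1-x_{abc}\,t},
\label{f3}
\end{equation}
as one also sees directly from (\ref{defF}).

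For $n=2$ there is a single path without loops, and (\ref{series}) is a Gauss function. With $S=\{1,2\}$ and $d=2-2\eps$,
\begin{equation}
I_2^{(d)}=\Gamma(1+\eps)\,\frac{\kappa_{S,2}}{r_S}\,(m_1^2)^{-\eps}\,
{}_2F_1\Big(1,\tfrac12-\eps;\tfrac32;1-\frac{m_1^2}{r_S}\Big)+(1\leftrightarrow2).
\end{equation}
This is the compact form of the 2-point function given in \cite{FJT}.

For $n=3$ and $d=4-2\eps$ put $y=(\rho_2-\rho_1)/(\rho_2-\rho_3)$ and $x_{12}=1-\rho_1/\rho_2$. Eq.~(\ref{expansion}) gives
\begin{multline}
I_3^{(d)}=\frac{\Gamma(\eps)}4\sum_\sigma\frac{\kappa_\sigma}{\rho_2-\rho_3}
\Big[(\rho_1^{-\eps}-\rho_3^{-\eps})Z_1(y)\\
+\rho_1^{-\eps}\sum_{j\ge1}(-\eps)^jZ_{1\dots1}(y,\underbrace{x_{12},\dots,x_{12}}_{j})\Big].
\end{multline}
Integrating (\ref{f3}) instead reproduces the ${}_2F_1$ and $F_1$ of Eq.~(5.26) in \cite{T22}. All-order results for the 3-point function were obtained earlier in \cite{D05}.

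\section{4-point function}

From now on a digit $k$ in a word stands for $\rho_k$, and $\tF_v=x_vF(v;\nu+1)$. For $d=4-2\eps$,
\begin{equation}
I_4^{(d)}=-\frac{\Gamma(1+\eps)}8\sum_\sigma\frac{\kappa_\sigma}{(\rho_2-\rho_3)\rho_4}\,F\big(12340;\tfrac12\big).
\end{equation}
The difference equation is
\begin{multline}
F(12340;\nu)=\frac{\rho_1^{-\eps}-\rho_3^{-\eps}}{\nu^2}+\frac{\tF_{123}-\tF_{120}}\nu\\
+\Big(1-\frac\eps\nu\Big)\Big[\tF_{12340}+\frac{\tF_{140}-\tF_{340}}\nu\Big].
\end{multline}
Its five arguments are $y$, as in Sect.~4, and
\[
x=\frac{(\rho_2-\rho_1)(\rho_4-\rho_3)}{(\rho_2-\rho_3)\rho_4},\qquad
x_{ij}=1-\frac{\rho_i}{\rho_j}\quad(ij=12,14,34).
\]

The words of rank one satisfy
\begin{gather*}
(1-\eps\J)[x_{a4}\,t f_{a40}]=f_{a40}-\rho_a^{-\eps}\qquad(a=1,3),\\
t\,(yf_{123}-x_{12}f_{120})=f_{123}-f_{120}+\rho_3^{-\eps}.
\end{gather*}
Hence $\psi_{12340}=\J\Omega$, with the elementary function
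\[
\Omega=\rho_3^{-\eps}+f_{123}-f_{120}+f_{140}-f_{340}.
\]
Eq.~(\ref{resum}) becomes
\[
\varphi_{12340}(t)=(1-xt)^{-\eps}\int_t^1\frac{dt'}{t'}\,(1-xt')^{\eps}\,\Omega(t').
\]
Exchanging the two integrations in (\ref{mellin}), we find for any $d$
\begin{equation}
F\big(12340;\tfrac12\big)=2\int_0^1\frac{dt}{\sqrt t}\;{}_2F_1\big(1,\tfrac12-\eps;\tfrac32;xt\big)\,\Omega(t).
\label{box}
\end{equation}
This single term replaces the combination of ${}_2F_1$, $F_1$, $F_S$ and boundary terms in \cite{FJT}.

As a check take $\eps=-2$ and write $N=N_{12340}$. Then $\Omega=(1-x)N\,t$, and (\ref{box}) gives $\frac43N$. The definition (\ref{defF}) gives $N/[\nu(\nu+1)]$, which agrees at $\nu=\frac12$.

The paths with at most one B-step give the expansion
\begin{align}
F\big(12340;\tfrac12\big)={}&(\rho_1^{-\eps}-\rho_3^{-\eps})\big[Z_2(x)+Z_{11}(x,y)\big]-\rho_3^{-\eps}Z_{11}(x,x_{34})\nonumber\\
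&+\rho_1^{-\eps}\big[Z_{11}(x,x_{14})-Z_{11}(x,x_{12})\big]\nonumber\\
&-\eps\,\big[Z_{21}(x,x_{14})-Z_{21}(x,x_{34})+Z_{111}(x,y,x_{12})\nonumber\\
&\qquad+Z_{111}(x,x,x_{14})-Z_{111}(x,x,x_{12})-Z_{111}(x,x,x_{34})\nonumber\\
&\qquad+Z_{111}(x,x_{14},x_{14})-Z_{111}(x,x_{12},x_{12})\nonumber\\
&\qquad-Z_{111}(x,x_{34},x_{34})\big]+O(\eps^2).
\end{align}
At $\eps=0$ three functions $Z_{11}$ survive, the same number as in the orthoscheme formula of \cite{Rud,RSVV}. Here no real period has to be taken.

\section{5- and 6-point functions}

For $d=6-2\eps$, Eq.~(\ref{master}) reads
\begin{align}
I_5^{(d)}&=-\frac{\Gamma(\eps)}{16}\sum_\sigma\frac{\kappa_\sigma\,F(12345;\frac12)}{(\rho_2-\rho_3)(\rho_4-\rho_5)},\\
I_6^{(d)}&=\frac{\Gamma(1+\eps)}{32}\sum_\sigma\frac{\kappa_\sigma\,F(1234560;\frac12)}{(\rho_2-\rho_3)(\rho_4-\rho_5)\rho_6}.
\end{align}
With $\beta=\rho_1^{-\eps}-\rho_3^{-\eps}$, the pentagon obeys
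\begin{multline}
F(12345;\nu)=\frac\beta{\nu^2}+\tF_{12345}+\frac{\tF_{123}-\tF_{125}+\tF_{145}-\tF_{345}}\nu\\
-\frac\eps\nu\Big[\tF_{12340}+\frac{\tF_{140}-\tF_{340}}\nu\Big],
\end{multline}
and the hexagon obeys
\begin{align}
F(1234560;\nu)={}&\frac\beta{\nu^3}+\frac{\tF_{12345}-\tF_{12340}}\nu\nonumber\\
&+\frac{\tF_{123}-\tF_{125}+\tF_{145}-\tF_{345}-\tF_{140}+\tF_{340}}{\nu^2}\nonumber\\
&+\Big(1-\frac\eps\nu\Big)\Big[\tF_{1234560}+\frac{\tF_{160}-\tF_{360}}{\nu^2}\nonumber\\
&\qquad\qquad+\frac{\tF_{14560}-\tF_{34560}+\tF_{12360}-\tF_{12560}}\nu\Big].
\end{align}
The shorter words satisfy relabeled copies of the equations already given. These equations list every step needed in (\ref{series}) and (\ref{expansion}). In particular, each permutation contributes to the hexagon polylogarithms built from the same 17 quantities $x_v$ at every order in $\eps$, both in the Euclidean and in the physical region.

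\section{Conclusion}

Shifting the exponent of the square roots, instead of the dimension, gives a triangular difference equation whose coefficients are products of cross-ratios and powers of $1/\nu$. Its solution represents the generic one-loop $n$-point function exactly in $d$ and without boundary terms. It also gives the complete $\eps$-expansion as one explicit sum over paths. The polylogarithmic nature of this expansion was known \cite{Mork}. What is added here is the closed formula, its resummation in $\eps$, and its validity on the physical branch for all generic real kinematics.

Some cases are not covered in closed form. Configurations that violate (i), such as those with light-like legs, must be reached as limits. If the full Gram determinant vanishes, the recurrence (\ref{dimrec}), multiplied by $g_S$, first reduces the number of legs. For infrared divergent integrals the limit $\delta\to0$ has to be taken in the representation of Sect.~3.3 before expanding in $\eps$. We have not studied the numerical efficiency of the formulae.

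\end{document}
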